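\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

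\title[Optimal Single-Mode Quantum Codes]{Optimal Single-Mode Quantum Codes via Theta Functions and Circle Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the encoding of a $d$-level quantum system in one harmonic oscillator. We prove that, among all codes of arbitrary energy, the hexagonal Gottesman--Kitaev--Preskill code corrects the largest disc of phase-space shifts and has the best low-noise error exponent for pure loss, thermal loss and Gaussian shifts. The proof uses Janssen's representation and a new inequality for sharp Cohn--Elkies functions in the plane.
\end{abstract}

\subjclass[2020]{81P73, 42C15, 52C15}
\keywords{Bosonic Codes, Gabor Frames, Theta Functions, Linear Programming Bounds.}

\maketitle

\section{Introduction and Main Result}

The question behind this work goes back to the codes introduced by Gottesman, Kitaev \& Preskill (GKP) in 2001 \cite{GKP}. They store a $d$-level system in an oscillator by means of a lattice in phase space, and the hexagonal lattice corrects larger shifts than any other. Can a code without lattice structure do better? In 2018, Albert et al.\ \cite{Alb} found numerically that GKP codes also outperform several codes designed for photon loss. Noh, Albert \& Jiang \cite{NAJ} then ran a heuristic optimization over all encodings and decodings for the thermal loss channel, with bounded energy. Starting from random codes, they arrived at the hexagonal GKP code. To our knowledge, its optimality among all codes has not been proved, either for the correctable radius or in the limit of small noise.

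The closest result is due to Burchards, who in 2025 \cite{Bur} derived a quantum version of the sphere packing bound of Cohn \& Elkies \cite{CE} (see Xiao \cite{Xiao} for a three-point version). For one mode, and in a restricted range, it bounds $d$ times the squared distance of a code by $1.168\ldots$ in our units, whereas the hexagonal code has $2/\sqrt3=1.154\ldots$. His sharp bounds for $4$ and $12$ modes rest on a numerically checked assumption. The reason is that quantum codes may be degenerate, so an auxiliary function must satisfy a pointwise comparison with its Fourier transform which has no counterpart in sphere packing. A sharp auxiliary function for the plane was recently constructed by OpenAI \cite{OAI}. We will prove the required comparison for every such function.

Our starting point is Faulhuber's work on Gaussian Gabor frames \cite{Fau}. There, the phases in Janssen's representation of the frame operator disappear at even density. The operator norm becomes a theta function, which the hexagonal lattice minimizes by Montgomery's theorem \cite{Mon}. We will cancel the phases by a tensor product instead, and so bound the fidelity of a lattice code by a theta function. For arbitrary codes, the continuous form of Janssen's representation and the sharp auxiliary function take over the roles of the lattice sum and of Montgomery's theorem. Throughout, the Fourier transform and the Poisson summation formula are
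\[
\widehat f(y)=\int_{\R^2}f(x)e^{-2\pi i x\cdot y}\,dx,\qquad
\sum_{\lambda\in\Lambda}f(\lambda+x)=\frac1{\vol(\Lambda)}\sum_{\mu\in\Lambda^*}\widehat f(\mu)e^{2\pi i\mu\cdot x}.
\]

We write $\eps(\cN)$ for the entanglement infidelity of a code under a channel $\cN$, $\eps_{\rm opt}(\cN)$ for its infimum over all codes, and $\eps_L(\cN)$ for the value reached by the GKP codes of a lattice $L$. The shift by $z\in\R^2$ is denoted by $\cW_z$. Precise definitions are given in Section~\ref{sec_codes}.

\begin{theorem}[Main Result]\label{thm_main}
Let $d\ge2$ and let $L_h$ be the hexagonal lattice of volume $1/d$, whose minimal distance is
\[
\Delta=\Big(\frac{2}{\sqrt3\,d}\Big)^{1/2}.
\]
\begin{enumerate}
\item[(i)] For $r<\Delta/2$, the GKP codes of $L_h$ make $\sup_{|z|\le r}\eps(\cW_z)$ arbitrarily small. On the other hand, every code satisfies
\[
\int_{|z|\le\Delta/2+\delta}\eps(\cW_z)\,dz\ \ge\ c\,\delta^4,\qquad 0<\delta\le1 .
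\]
\item[(ii)] Let $\cN$ be either the random shift with density $4te^{-4\pi t|z|^2}$, or the loss channel with transmissivity $\eta\in(0,1)$ and $N\ge0$ thermal photons, in which case we set
\begin{equation}\label{eq_t}
t=\frac{\eta}{(1-\eta)\big(\sqrt N+\sqrt{N+1}\big)^2}.
\end{equation}
Then, for $t\ge1$,
\[
c\,t^{-9/2}e^{-\pi\Delta^2t}\ \le\ \eps_{\rm opt}(\cN)\ \le\ \eps_{L_h}(\cN)\ \le\ C\,e^{-\pi\Delta^2t}.
\]
\end{enumerate}
The constants $c,C>0$ depend only on $d$ and, for the loss channel, on $N$.
\end{theorem}

Thus $\Delta/2$ is the exact threshold for the radius of correctable shifts, even for approximate correction, and the optimal error exponent is
\[
\lim_{t\to\infty}\frac{-\log\eps_{\rm opt}(\cN)}{t}=\frac{2\pi}{\sqrt3\,d}.
\]
We do not determine the factor in front of the exponential, and we do not claim exact optimality at a fixed noise level or under a fixed energy constraint.

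The lower bounds are the main contribution. The upper bounds for shifts go back to \cite{GKP}. For pure loss ($N=0$), the exponent of GKP codes and a theta series for their error were found by Zheng, He, Lee, Noh \& Jiang \cite{Zhe}. For $N>0$ our upper bound improves on the amplification decoder of \cite{NAJ}, which gives $1/(4(1-\eta)(N+1))$ in place of $t$. For other links between GKP codes and Gabor analysis we refer to Luef \& Ortega \cite{LO}.

Section~\ref{sec_codes} introduces codes and channels. In Section~\ref{sec_lattice} we bound the error of lattice codes by a theta function. Section~\ref{sec_sharp} contains the inequality for sharp auxiliary functions. In Section~\ref{sec_arbitrary} we apply it to arbitrary codes and finish the proof of Theorem~\ref{thm_main}. In Section~\ref{sec_other} we show that no other lattice reaches the optimal exponent for loss.

\section{Single-Mode Codes}\label{sec_codes}

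Let $\HH=L^2(\R)$, with inner product linear in the second argument. For $z=(x,\omega)$, the symmetric time-frequency shift is
\[
W(z)=e^{-\pi ix\omega}M_\omega T_x=e^{2\pi i(\omega Q-xP)},
\]
where $Q$ is multiplication by the variable and $P$ is $(2\pi i)^{-1}$ times the derivative. With $[(x,\omega),(x',\omega')]=\omega x'-x\omega'$ we have
\begin{equation}\label{eq_weyl}
W(z)W(w)=e^{\pi i[z,w]}W(z+w).
\end{equation}
The number operator $\nn$ is given by $2\nn+1=2\pi(Q^2+P^2)$. Its eigenfunctions are the Hermite functions $g_0,g_1,\dots$, where $g_0$ is the standard Gaussian.

For a trace class operator $X$ we put $\chi_X(z)=\tr(XW(z))$. The orthogonality relations \cite{Fol,Wer} state that, for trace class $X$ and $Y$,
\begin{gather}
\int W(z)XW(z)^*\,dz=\tr(X)\,I,\label{eq_resolution}\\
\tr\big(Y^*W(z)XW(z)^*\big)=\int\chi_X(w)\overline{\chi_Y(w)}\,e^{2\pi i[w,z]}\,dw.\label{eq_continuous}
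\end{gather}
The thermal state with $N\ge0$ photons is
\[
\rho_N=\sum_{k\ge0}p_k|g_k\rangle\langle g_k|,\qquad p_k=\frac{N^k}{(N+1)^{k+1}},\qquad \chi_{\rho_N}(z)=e^{-\pi(N+1/2)|z|^2}.
\]
The adjoint of a lattice $\Gamma\subset\R^2$ is $\Gamma^\circ=\vol(\Gamma)^{-1}\Gamma$. Since $\rho_N$ is an average of shifts of $|g_0\rangle\langle g_0|$, Janssen's representation \cite{Jan} of the Gaussian frame operator gives
\begin{equation}\label{eq_janssen}
\sum_{\mu\in\Gamma}W(z+\mu)\rho_NW(z+\mu)^*=\frac1{\vol(\Gamma)}\sum_{\nu\in\Gamma^\circ}\chi_{\rho_N}(\nu)e^{2\pi i[\nu,z]}W(\nu)^*.
\end{equation}

A channel is a completely positive, trace preserving map between spaces of trace class operators. The shift channel is $\cW_z(X)=W(z)XW(z)^*$, and the Gaussian shift channel is $\cG_t=\int4te^{-4\pi t|z|^2}\cW_z\,dz$. For $0<\eta<1$ and $\gamma=1-\eta$, the beam splitter is the unitary $B$ on $\HH\otimes\HH$ which fixes $g_0\otimes g_0$ and satisfies
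\begin{equation}\label{eq_beam}
B^*\big(W(z)\otimes W(w)\big)B=W(\sqrt\eta\,z-\sqrt\gamma\,w)\otimes W(\sqrt\gamma\,z+\sqrt\eta\,w).
\end{equation}
The loss channel is $\cN_{\eta,N}(X)=\tr_2\big(B(X\otimes\rho_N)B^*\big)$. It is determined by
\begin{equation}\label{eq_loss}
\cN_{\eta,N}^*(W(z))=\chi_{\rho_N}(\sqrt\gamma\,z)\,W(\sqrt\eta\,z).
\end{equation}

\begin{definition}[Code]
A code is a pair of channels, an encoder $\cE$ from $\CC^d$ to $\HH$ and a decoder $\cD$ from $\HH$ to $\CC^d$. With $\Phi=d^{-1/2}\sum_{j=0}^{d-1}e_j\otimes e_j$, its error under $\cN$ is
\[
\eps(\cN)=1-\big\langle\Phi,(\id\otimes\cD\cN\cE)(|\Phi\rangle\langle\Phi|)\,\Phi\big\rangle .
\]
\end{definition}

The error is affine in $\cN$. By Choi's theorem, $J=(\id\otimes\cD^*)(|\Phi\rangle\langle\Phi|)$ identifies the decoders with the bounded operators on $\CC^d\otimes\HH$ such that
\begin{equation}\label{eq_choi}
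J\ge0,\qquad \tr_{\CC^d}J=I/d .
\end{equation}

Let $L=a\Z+b\Z$ with $[a,b]=1/d$, so that $L^\circ=dL$. Define $U(a)e_j=e^{2\pi ij/d}e_j$ and $U(b)e_j=e_{j+1}$, with indices modulo $d$, and put $U(ja+kb)=e^{-\pi ijk/d}U(a)^jU(b)^k$. Then $U$ satisfies \eqref{eq_weyl} on $L$, and $\tr U(\lambda)=0$ for $\lambda\notin dL$. The GKP encoders of $L$ are a sequence of isometries $V_m:\CC^d\to\HH$ with
\begin{equation}\label{eq_gkp}
\norm{W(\lambda)V_m-V_mU(\lambda)}\to0,\qquad\lambda\in L .
\end{equation}
For $a=(0,d^{-1/2})$ and $b=(d^{-1/2},0)$ one can take for $V_me_j$ the normalized indicator function of $\bigcup_{0\le k<m}d^{-1/2}\big(j+dk+[0,1/m]\big)$. The general case follows by applying a metaplectic operator. We define $\eps_L(\cN)$ as the upper limit, for $m\to\infty$, of the infimum of the error of $V_m$ over all decoders. Our bounds hold for any sequence satisfying \eqref{eq_gkp}. Since $\overline{U}\otimes U$ fixes $\Phi$, the vectors $\psi_m=(I\otimes V_m)\Phi$ satisfy
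\begin{equation}\label{eq_top}
\big\langle\psi_m,\big(\overline{U(\lambda)}\otimes W(\lambda)\big)\psi_m\big\rangle\to1,\qquad\lambda\in L .
\end{equation}

\section{Lattice Codes and Theta Functions}\label{sec_lattice}

We fix a lattice $L$ of volume $1/d$ and a loss channel. We write $\rho=\rho_N$, $\tau=\eta/(1-\eta)$, $\Gamma=\sqrt\tau L$ and, with $t$ from \eqref{eq_t},
\[
\theta_L(t)=\sum_{\lambda\in L}e^{-\pi t|\lambda|^2}.
\]
The decoder will come from a measurement which distinguishes the shifts of $\rho$ along $\Gamma$. For $N=0$ it is the orthogonalization of a Gaussian Gabor system used by Strohmer \& Beaver \cite{SB}. In general it is the quadratically weighted measurement (see \cite{Tys}), which we estimate by interpolation as in Beigi's work on R\'enyi divergences \cite{Bei}.

\begin{lemma}\label{lem_measurement}
There is an operator $M\ge0$ with $\sum_{\mu\in\Gamma}W(\mu)MW(\mu)^*=I$ and $\tr(M\rho)\ge1/\theta_L(t)$.
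\end{lemma}

\begin{proof}
The operator $\rho^{1/2}$ is a multiple of $\rho_{N'}$ with $2N'+1=(\sqrt N+\sqrt{N+1})^2$. Hence \eqref{eq_continuous} gives
\begin{equation}\label{eq_overlap}
\norm{\rho^{1/4}W(\sqrt\tau\lambda)\rho^{1/4}}_2^2=e^{-\pi t|\lambda|^2}.
\end{equation}
For $s\ge1/4$ define $C_s:\ell^2(\Gamma;\HH)\to\HH$ by $C_s\xi=\sum_\mu W(\mu)\rho^s\xi_\mu$. By \eqref{eq_overlap} and Schur's test, the Gram operator $Y=C_{1/4}^*C_{1/4}$ is bounded. If $D$ applies $\rho$ in each coordinate, then $C_s=C_{1/4}D^{s-1/4}$.

We have $W(\nu)C_s=C_sS_\nu$ for the twisted shifts $(S_\nu\xi)_{\mu+\nu}=e^{\pi i[\nu,\mu]}\xi_\mu$, $\nu\in\Gamma$. The commutant of these shifts contains $Y$ and $D$. It carries the semifinite trace $\Tr X=\tr(\iota^*X\iota)$, where $\iota$ embeds $\HH$ at the coordinate $0$. For the $L^p$-norms of this trace,
\[
\norm{Y^{1/2}}_4^4=\Tr Y^2=\theta_L(t),\qquad \norm{Y^{1/2}D^{1/4}}_2^2=\tr\rho=1,\qquad \norm{Y^{1/2}D^{3/4}}_1=\Tr|C_1| .
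\]

Let $C_1=\Omega|C_1|$ be the polar decomposition and put $M'=\Omega\iota\iota^*\Omega^*$. Since $W(\nu)\Omega=\Omega S_\nu$, we have $\sum_\nu W(\nu)M'W(\nu)^*=\Omega\Omega^*$. The Cauchy--Schwarz inequality yields
\[
\Tr|C_1|=\tr(\iota^*\Omega^*\rho)\le\tr(M'\rho)^{1/2}.
\]
Complex interpolation between $L^4$ and $L^1$ \cite{PX}, applied to $\zeta\mapsto Y^{1/2}D^{3\zeta/4}$ at $\zeta=1/3$, now gives
\[
1\le\norm{Y^{1/2}}_4^{2/3}\norm{Y^{1/2}D^{3/4}}_1^{1/3}\le\big(\theta_L(t)\tr(M'\rho)\big)^{1/6}.
\]
Finally, the projection $R=I-\Omega\Omega^*$ commutes with all $W(\nu)$, $\nu\in\Gamma$. Let $M_0$ be the integral of $W(z)\rho W(z)^*$ over a fundamental domain of $\Gamma$. By \eqref{eq_resolution}, $M=M'+RM_0R$ has both properties.
\end{proof}

We will use the Fej\'er weights $\kappa_l(ja+kb)=(1-|j|/l)_+(1-|k|/l)_+$. For every unitary representation $T$ of the group $L$, the sum $\sum_\lambda\kappa_l(\lambda)T(\lambda)$ is a positive operator.

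\begin{proposition}\label{prop_theta}
For every lattice $L$ of volume $1/d$ and all $\eta$ and $N$,
\[
1-\eps_L(\cN_{\eta,N})\ge\frac1{\theta_L(t)} .
\]
\end{proposition}

\begin{proof}
Take $M$ from Lemma~\ref{lem_measurement}. For all $z$,
\[
\sum_{\mu\in\Gamma}\tr\big(MW(z+\mu)\rho W(z+\mu)^*\big)=1 .
\]
Integration over a fundamental domain gives $\tr M=\vol(\Gamma)=\tau/d$. Comparing Fourier coefficients in \eqref{eq_janssen} shows that $\chi_M$ vanishes on $\Gamma^\circ\setminus\{0\}$, where $\Gamma^\circ=dL/\sqrt\tau$. Therefore
\[
j(\lambda)=\frac d\tau\,\overline{\chi_M(\lambda/\sqrt\tau)}
\]
satisfies $j(0)=1$, $|j|\le1$ and $j=0$ on $dL\setminus\{0\}$. We set
\begin{equation}\label{eq_decoder}
J_l=\frac1{d^2}\sum_{\lambda\in L}\kappa_l(\lambda)\,j(\lambda)\,\overline{U(\lambda)}\otimes W(\lambda/\sqrt\eta).
\end{equation}
Then $\tr_{\CC^d}J_l=I/d$. Since $1/\tau+1=1/\eta$, the phases in \eqref{eq_weyl} cancel in
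\[
\overline{W(\lambda/\sqrt\tau)}\otimes\overline{U(\lambda)}\otimes W(\lambda/\sqrt\eta),
\]
so this is a representation of $L$. The operator $d^2J_l$ is the expectation of its Fej\'er sum in the state $(d/\tau)\overline M$ of the first factor. Hence $J_l\ge0$, and $J_l$ defines a decoder.

The fidelity of $V_m$ with this decoder is $\langle\psi_m,(\id\otimes\cN_{\eta,N}^*)(J_l)\psi_m\rangle$. Let $m\to\infty$ and then $l\to\infty$. By \eqref{eq_loss} and \eqref{eq_top}, it tends to
\[
\frac1{d\tau}\sum_{\nu\in L/\sqrt\tau}\chi_\rho(\nu)\overline{\chi_M(\nu)}=\sum_{\mu\in d\Gamma}\tr\big(MW(\mu)\rho W(\mu)^*\big)\ge\tr(M\rho),
\]
where we used \eqref{eq_janssen} for the lattice $d\Gamma$, whose volume is $d\tau$.
\end{proof}

By Montgomery's theorem, this bound is best for $L_h$ at every noise level. If $t=nd$ with an integer $n$, then $2n\,\theta_L(t)$ is exactly the upper frame bound computed in \cite{Fau} for the dilate of $L$ with density $2n$.

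For completeness we include the known statement for shifts.

\begin{proposition}\label{prop_shifts}
If $L$ has minimal distance $\ell$ and $r<\ell/2$, then the GKP codes of $L$ make $\sup_{|z|\le r}\eps(\cW_z)$ arbitrarily small. In particular, $\eps_L(\cG_t)\le e^{-\pi\ell^2t}$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the Voronoi cell of $L$. We use \eqref{eq_decoder} with $\eta=1$ and $j(\lambda)=d\int_{\mathcal V}e^{2\pi i[w,\lambda]}dw$. Again $j(0)=1$ and $j=0$ on $dL\setminus\{0\}$, and $d^2J_l$ is an average of Fej\'er sums of representations. So \eqref{eq_choi} holds. As $m\to\infty$, the fidelity under $\cW_z$ tends uniformly to $d^{-2}\sum_\lambda\kappa_l(\lambda)j(\lambda)e^{-2\pi i[z,\lambda]}$. This is the Fej\'er mean of the indicator function of $\mathcal V+dL$, which tends to $1$ uniformly for $|z|\le r$. The last claim follows because the Gaussian measure of $\{|z|\ge\ell/2\}$ is $e^{-\pi\ell^2t}$.
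\end{proof}

Since $\theta_{L_h}(t)-1\le Ce^{-\pi\Delta^2t}$ for $t\ge1$, the two propositions give all upper bounds in Theorem~\ref{thm_main}.

\section{Sharp Packing Functions}\label{sec_sharp}

The following is \cite[Theorem 1.1]{OAI}, with the function multiplied by $h=\sqrt3/2$. The proof in that preprint is computer assisted. We use only the statement, and nothing about the construction.

\begin{theorem}[OpenAI]\label{thm_certificate}
There is a real radial Schwartz function $f$ on $\R^2$ with
\[
f(0)=1,\qquad\widehat f(0)=h,\qquad\widehat f\ge0,\qquad f(x)\le0\ \text{ for }|x|\ge1 .
\]
\end{theorem}

We fix any such $f$, regard radial functions also as functions of the radius, and put $\widetilde f(s)=\widehat f(s/h)/h$. The goal of this section is the following comparison.

\begin{proposition}\label{prop_comparison}
Let $d\ge2$. Then $\widetilde f(r/d)-f(r)\ge0$ for all $r\ge0$, and $\widetilde f(r/d)-f(r)\ge r^2/20$ for $0\le r\le1/2$.
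\end{proposition}

Let $\Lambda=\{(\xi,kh):k\in\Z,\ \xi\in\Z+k/2\}$ be the hexagonal lattice of minimal distance $1$ and volume $h$. The idea is that the signed weights $f(\lambda-x)$ satisfy Jensen's inequality for quadratic polynomials.

\begin{lemma}\label{lem_jensen}
We have $\widehat f\le h$. For every convex polynomial $q$ of degree at most $2$ and every $x\in\R^2$,
\begin{equation}\label{eq_jensen}
\sum_{\lambda\in\Lambda}q(\lambda)f(\lambda-x)\ge q(x).
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{CE}, the chain $1\ge\sum_\Lambda f=h^{-1}\sum_{\Lambda^*}\widehat f\ge1$ forces $f$ to vanish on $\Lambda\setminus\{0\}$ and $\widehat f$ to vanish on $\Lambda^*\setminus\{0\}$. As $\widehat f$ is even and nonnegative, $\nabla\widehat f=0$ on $\Lambda^*$. Poisson summation now gives $\sum_{\mu\in\Lambda^*}\widehat f(y+\mu)=h$ for all $y$, and so $\widehat f\le h$. It also follows that
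\[
Z(y)=\sum_{\lambda\in\Lambda}f(\lambda-x)e^{-2\pi iy\cdot(\lambda-x)}=\frac1h\sum_{\mu\in\Lambda^*}\widehat f(y+\mu)e^{-2\pi i\mu\cdot x}
\]
satisfies $Z(0)=1$, $\nabla Z(0)=0$ and $|Z|\le1$. The first two facts give equality in \eqref{eq_jensen} for affine $q$. By the third, $\operatorname{Re}Z$ is maximal at $0$, so $\sum_\lambda(y\cdot(\lambda-x))^2f(\lambda-x)\ge0$ for all $y$. Expanding $q$ around $x$ proves the claim.
\end{proof}

\begin{lemma}\label{lem_upper}
We have
\[
f(r)\le1-1.8\,r^2+1.2\,r^4\quad(0\le r\le\tfrac12),\qquad f(r)\le\tfrac34(1-r^2)\quad(\tfrac12\le r\le1).
\]
\end{lemma}

\begin{proof}
For the second bound take $x=(0,vh)$ with $0\le v\le1$ and $q(\xi,kh)=\frac49\xi^2+k^2-2k$. This polynomial vanishes at $(0,0)$ and $(0,2h)$ and equals $-8/9$ at $(\pm1/2,h)$. At all other points of $\Lambda$ we have $q(\lambda)\ge0$ and $|\lambda-x|\ge1$. Hence \eqref{eq_jensen} gives
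\[
-\tfrac{16}9f(r)\ge v^2-2v=-\tfrac43(1-r^2),\qquad\text{where } r^2=\tfrac14+\tfrac34(1-v)^2 .
\]

For the first bound let $p(s)=s/4-s^2/60$ and $s_0=\pi/h=3.627\ldots$. The function $p$ increases on $[0,s_0]$ and $p(s_0)<0.69$. The Bessel function $J_0$ satisfies
\begin{equation}\label{eq_bessel}
1-J_0(u)\ge p\big(\min(u^2,s_0)\big),\qquad u\ge0 .
\end{equation}
For $u^2\le s_0$ this follows from $J_0(u)\le1-u^2/4+u^4/64$. It extends to larger $u$ because $J_0$ decreases up to its first minimum at $3.83\ldots$ and never exceeds $J_0(7.01\ldots)<0.31$ afterwards.

Now $1-f(r)=\int\widehat f(y)\big(1-J_0(2\pi r|y|)\big)dy$, where $0\le\widehat f\le h$ and $\int\widehat f=1$. The right side of \eqref{eq_bessel} is nondecreasing. After inserting it, we can only decrease the integral by replacing $\widehat f$ with $h$ times the indicator function of the centered disc of area $1/h$. On this disc, $(2\pi r|y|)^2$ is uniformly distributed in $[0,s]$ with $s=4\pi r^2/h\le s_0$. Therefore
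\[
1-f(r)\ge\frac s8-\frac{s^2}{180}=\frac{\pi}{\sqrt3}\,r^2-\frac{16\pi^2}{135}\,r^4\ge1.8\,r^2-1.2\,r^4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_lower}
For $0<s\le1/2$ we have
\[
\widetilde f(s)\ge\Big(\frac{\sin\pi s}{\pi s}\Big)^2\Big(1-\frac5{16}(\pi s)^2\Big).
\]
\end{lemma}

\begin{proof}
Put $\varphi(v)=\int_\R f(\xi,vh)\,d\xi$, $u(v)=1-\cos(2\pi sv)$ and $S=\sin^2(\pi s)$. Both $\varphi$ and $u$ are even, so
\begin{equation}\label{eq_rows}
1-\widetilde f(s)=\int_\R u\varphi=2\int_0^{1/2}\sum_{k\in\Z}u(k-v)\varphi(k-v)\,dv .
\end{equation}
We have $\varphi(v)\le0$ for $|v|\ge1/h$, and in particular for $|v|\ge3/2$. Integrating the second bound of Lemma~\ref{lem_upper} over the part of the unit disc above height $h$ gives
\begin{equation}\label{eq_cap}
\int_1^\infty\varphi_+\le\frac1h\int_h^1(1-y^2)^{3/2}dy=\frac1h\Big(\frac\pi{16}-\frac{7\sqrt3}{64}\Big)<0.00798 .
\end{equation}
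Averaging \eqref{eq_jensen} over the first coordinate of $x$ shows that, for every concave polynomial $q$ of degree at most $2$ in one variable,
\begin{equation}\label{eq_concave}
\sum_{k\in\Z}q(k)\varphi(k-v)\le q(v).
\end{equation}

Fix $v\in[0,1/2]$ and set
\[
\alpha=u(1-v)-u(v)=2\sin(\pi s)\sin\big(\pi s(1-2v)\big)\ge0,\qquad\beta=\alpha+\tfrac16u(v).
\]
We use the concave polynomial
\[
q(k)=u(v)+\alpha k-\beta k(k-1)=u(v)\Big(1-\frac{k(k-1)}6\Big)+\alpha k(2-k).
\]
It satisfies $q(k)\le u(k-v)$ for all $k\in\Z$, with equality for $k=0,1$. Indeed, for $k\ge3$ and $k\le-2$ we have $q(k)\le0$. For $k=2$ and $k=-1$ we have $q(k)\le u(v)$, while
\begin{align*}
u(2-v)-u(v)&=2\sin(2\pi s)\sin\big(2\pi s(1-v)\big)\ge0,\\
u(1+v)-u(v)&=2\sin(\pi s)\sin\big(\pi s(1+2v)\big)\ge0 .
\end{align*}
Among the indices $k\ne0,1$, only $k=-1$ can have $\varphi(k-v)>0$. Since $\beta\le u(1-v)\le2S$,
\[
u(1+v)-q(-1)=4S\cos(2\pi sv)+2\beta\le8S .
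\]
Together with \eqref{eq_concave} we obtain
\begin{equation}\label{eq_pointwise}
\sum_{k}u(k-v)\varphi(k-v)\le(1-v)u(v)+v\,u(1-v)+\beta v(1-v)+8S\varphi_+(1+v).
\end{equation}

For $0\le c\le1$ the quotient $\sin(cy)/\sin y$ is nondecreasing on $(0,\pi/2]$. Hence $\alpha\le2S\cos\pi v$ and $u(v)\le S(1-\cos\pi v)$, so $\beta\le S(1+11\cos\pi v)/6$. It follows that
\[
2\int_0^{1/2}\beta v(1-v)\,dv\le\frac S3\Big(\frac1{12}+11\Big(\frac1{4\pi}-\frac{\pi-2}{\pi^3}\Big)\Big)<0.1846\,S .
\]
The first two terms on the right of \eqref{eq_pointwise} contribute $2\int_0^1(1-v)u(v)\,dv=1-S/(\pi s)^2$ to \eqref{eq_rows}. By \eqref{eq_cap}, the last term contributes less than $0.1277\,S$. As $0.1846+0.1277<5/16$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_comparison}]
For $r\ge1$ we have $\widetilde f(r/d)\ge0\ge f(r)$. Let $0<r\le1$ and $w=(\pi r/2)^2<5/2$. Both factors in Lemma~\ref{lem_lower} are positive and decreasing on $(0,1/2]$. Using $r/d\le r/2$ and $\sin y\ge y-y^3/6$ we get
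\[
\widetilde f(r/d)\ge\Big(1-\frac w6\Big)^2\Big(1-\frac{5w}{16}\Big).
\]
The right side is at least $(1-w/3)(1-5w/16)\ge1-1.6\,r^2+0.6\,r^4$. For $r\le1/2$, Lemma~\ref{lem_upper} thus gives $\widetilde f(r/d)-f(r)\ge0.2\,r^2-0.6\,r^4\ge r^2/20$.

For $1/2\le r\le1$ the same lemma gives $\widetilde f(r/d)-f(r)\ge G(w)$, where
\[
G(w)=\frac14-\Big(\frac{31}{48}-\frac3{\pi^2}\Big)w+\frac{19}{144}w^2-\frac5{576}w^3 .
\]
We have $G(3/2)>0.004$, $|G'(3/2)|<0.005$ and $G''\ge1/8$ on $[0,5/2]$. By Taylor's formula, $G\ge0.004-4\cdot0.005^2>0$ on this interval.
\end{proof}

\section{Arbitrary Codes}\label{sec_arbitrary}

The lower bounds are proved in three steps. First, no state of bounded energy can hide its logical content from all shifts of length at most $\Delta$. Second, the environment of the channel has access to these shifts, and this causes an error. Third, a small part of the noise acts as a measurement which reduces an arbitrary code to bounded energy.

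\begin{definition}[Matrix ambiguity function]
For a unit vector $\psi=\sum_je_j\otimes\psi^j\in\CC^d\otimes\HH$ with reduced state $\varrho=\sum_j|\psi^j\rangle\langle\psi^j|$, we set $\A_\psi(z)=\big(\langle\psi^j,W(z)\psi^k\rangle\big)_{j,k}$. The defect and the energy of $\psi$ are
\[
D_\psi(z)=\Big\|\A_\psi(z)-\frac{\tr\A_\psi(z)}dI\Big\|_2^2,\qquad E_\psi=\tr\big(\varrho\,(2\nn+1)\big).
\]
\end{definition}

We have $0\le D_\psi\le1$ and $E_\psi\ge1$. The defect is unchanged if $\psi$ is replaced by $(I\otimes W(w))\psi$, since $\A_\psi(z)$ only acquires a phase. The first step in the next proof is Burchards' MacWilliams identity \cite{Bur}, a continuous version of the identities of Shor \& Laflamme \cite{SL}.

\begin{lemma}\label{lem_defect}
There is $c_d>0$ such that $\int_{|z|\le\Delta}D_\psi(z)\,dz\ge c_dE_\psi^{-2}$ for all unit vectors $\psi$ of finite energy.
\end{lemma}

\begin{proof}
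We have $D_\psi(z)=\tr\big(\varrho W(z)\varrho W(z)^*\big)-|\chi_\varrho(z)|^2/d$. Let $F(z)=f(r)$ with $r=|z|/\Delta$. Since $h\Delta^2=1/d$, we find $\widehat F(z)=\widetilde f(r/d)/d$. As $F$ is radial, \eqref{eq_continuous} gives
\[
d\int D_\psi F=\int|\chi_\varrho(z)|^2\big(\widetilde f(r/d)-f(r)\big)\,dz .
\]
We have $F\le F(0)=1$ because $\widehat F\ge0$, and $F\le0$ for $|z|\ge\Delta$. So Proposition~\ref{prop_comparison} yields
\[
d\int_{|z|\le\Delta}D_\psi\ge\frac1{20\Delta^2}\int_{|z|\le\Delta/2}|\chi_\varrho(z)|^2|z|^2\,dz .
\]
From $\cos y\ge1-y^2/2$ and $(\omega Q-xP)^2\le|z|^2(Q^2+P^2)$ we get $\operatorname{Re}\chi_\varrho(z)\ge1-\pi|z|^2E_\psi$. Hence $|\chi_\varrho|\ge1/2$ on the disc of radius $\Delta/(2\sqrt{\pi E_\psi})$, and integration over this disc proves the claim.
\end{proof}

\begin{definition}[Leakage]
A channel $\cN$ on $\HH$ leaks $z\in\R^2$ with strength $\sigma>0$ if there are an isometry $V:\HH\to\HH\otimes\mathcal K$ with $\cN(X)=\tr_{\mathcal K}(VXV^*)$ and a contraction $O$ on $\mathcal K$ such that
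\[
V^*(I\otimes O)V=\sigma W(z),\qquad V^*(I\otimes O^*O)V=V^*(I\otimes OO^*)V=\sigma I .
\]
\end{definition}

The next lemma is a form of the familiar trade-off between information and disturbance (see \cite{BO}). The linear dependence on $\sigma$ is what gives the correct exponent.

\begin{lemma}\label{lem_leak}
If $\cN$ leaks $z$ with strength $\sigma$, then for every unit vector $\psi$ and every decoder,
\[
\eps:=1-\big\langle\Phi,(\id\otimes\cD\cN)(|\psi\rangle\langle\psi|)\Phi\big\rangle\ge\frac\sigma9D_\psi(z).
\]
\end{lemma}

\begin{proof}
We may assume $\eps\le\sigma$. Applying $V$ and an isometric dilation of $\cD$ to $\psi$ gives a unit vector $\Psi\in\CC^d\otimes\CC^d\otimes\mathcal K'\otimes\mathcal K$. Let $\Pi$ project the first two factors onto $\Phi$ and put $\Psi'=\Psi-\Pi\Psi$, so that $\norm{\Psi'}^2=\eps$.

Let $A$ be a traceless matrix with $\norm A_2=1$ and let $X=A\otimes I\otimes I\otimes O$. Then $\Pi X\Pi=0$ and $\norm X\le1$, and both $\norm{X\Psi}$ and $\norm{X^*\Psi}$ are at most $\sqrt\sigma$. Therefore
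\begin{align*}
\sigma\Big|\sum_{j,k}A_{jk}\A_\psi(z)_{jk}\Big|=|\langle\Psi,X\Psi\rangle|
&=|\langle\Psi',X\Psi\rangle+\langle\Psi,X\Psi'\rangle-\langle\Psi',X\Psi'\rangle|\\
&\le2\sqrt{\sigma\eps}+\eps\le3\sqrt{\sigma\eps}.
\end{align*}
The supremum of the left side over $A$ is $\sigma D_\psi(z)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem_strength}
The channel $\frac12(\cW_{z/2}+\cW_{-z/2})$ leaks $z$ with strength $1/2$. The channel $\cN_{\eta,N}$ leaks every $z$ with strength
\[
\sigma\ge c\,\big(1+(N+1)\tau|z|^2\big)^{-1/2}e^{-\pi t|z|^2},
\]
where $\tau=\eta/(1-\eta)$, $t$ is given by \eqref{eq_t} and $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
In the first case take $V\xi=2^{-1/2}\big(W(z/2)\xi\otimes e_0+W(-z/2)\xi\otimes e_1\big)$ and $O=|e_1\rangle\langle e_0|$.

In the second case take $\mathcal K=\HH\otimes\HH$ and $V\xi=(B\otimes I)\big(\xi\otimes\sum_k\sqrt{p_k}\,g_k\otimes g_k\big)$. With $x=\pi\tau|z|^2$ and the Laguerre polynomials $L_k$, put
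\[
y_k=\langle g_k,W(-\sqrt\tau z)g_k\rangle=e^{-x/2}L_k(x)\in[-1,1],
\]
and let $O=W(-z/\sqrt\gamma)\otimes\sum_ky_k|g_k\rangle\langle g_k|$. By \eqref{eq_beam}, all three identities in the definition hold with $\sigma=\sum_kp_ky_k^2$. The Hille--Hardy formula \cite[\S18.18]{DLMF} evaluates this sum as
\[
\sigma=e^{-(2N+1)x}I_0\big(2\sqrt{N(N+1)}\,x\big).
\]
It remains to use the standard bound $I_0(y)\ge c\,e^y(1+y)^{-1/2}$ and the identity $2N+1-2\sqrt{N(N+1)}=(\sqrt N+\sqrt{N+1})^{-2}$.
\end{proof}

We now remove the bound on the energy. For an operator $K$ with $\norm K_2=1$ and for $s>0$, put
\[
\cM_{K,s}(X)=\int K_wXK_w^*\,dw,\qquad K_w=W(sw)KW(w)^*,\qquad E_K=\tr\big(KK^*(2\nn+1)\big).
\]
By \eqref{eq_resolution}, $\cM_{K,s}$ is a channel.

\begin{proposition}\label{prop_converse}
Let $E_K<\infty$ and let $\cN_z$, $|z|\le\Delta$, be a measurable family of channels such that $\cN_z$ leaks $z$ with strength at least $\sigma$. Then every code satisfies
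\[
\int_{|z|\le\Delta}\eps(\cN_z\cM_{K,s})\,dz\ge\frac{c_d\,\sigma}{9E_K^2}.
\]
\end{proposition}

\begin{proof}
Write $(\id\otimes\cE)(|\Phi\rangle\langle\Phi|)=\sum_i|\phi_i\rangle\langle\phi_i|$. Choose $(i,w)$ at random with density $\norm{(I\otimes KW(w)^*)\phi_i}^2$, and let $\psi$ be the normalization of $(I\otimes KW(w)^*)\phi_i$. By \eqref{eq_resolution}, this is a probability density and the mean of the reduced state of $\psi$ is $KK^*$. In particular $\mathbb E\,E_\psi=E_K$, whatever the energy of the code is.

The state after $\cM_{K,s}$ is the mean of the projections onto $(I\otimes W(sw))\psi$. These vectors have the same defect as $\psi$, so Lemma~\ref{lem_leak} gives $\eps(\cN_z\cM_{K,s})\ge\frac\sigma9\,\mathbb E\,D_\psi(z)$. We integrate over $z$ and apply Lemma~\ref{lem_defect} and Jensen's inequality $\mathbb E\,E_\psi^{-2}\ge E_K^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
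Only the lower bounds remain.

\emph{Shifts.} Fix a smooth function $k_0$ with support in the unit disc and $\norm{k_0}_2=1$. Let $k(y)=\delta^{-1}k_0(y/\delta)$ and $K=\int k(y)W(y)\,dy$. The map $k\mapsto K$ is an isometry into the Hilbert--Schmidt operators, so $\norm K_2=1$. We have
\[
QW=\frac1{2\pi i}\partial_\omega W+\frac x2W,\qquad PW=-\frac1{2\pi i}\partial_xW+\frac\omega2W .
\]
Integration by parts gives $E_K=2\pi\big(\norm{QK}_2^2+\norm{PK}_2^2\big)\le C\delta^{-2}$. For $s=1$ we have $K_w=\int k(y)e^{2\pi i[w,y]}W(y)\,dy$, and Plancherel's theorem in $w$ shows that $\cM_{K,1}=\int|k(y)|^2\cW_y\,dy$. Proposition~\ref{prop_converse} with $\cN_z=\frac12(\cW_{z/2}+\cW_{-z/2})$ yields
\[
c\,\delta^4\le\int_{|z|\le\Delta}\int|k(y)|^2\eps(\cW_{y+z/2})\,dy\,dz\le4\int_{|z|\le\Delta/2+\delta}\eps(\cW_z)\,dz .
\]
This proves (i).

\emph{Gaussian shifts.} By (i) with $\delta=1/t$, every code satisfies
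\[
\eps(\cG_t)\ge4t\,e^{-\pi t(\Delta+2/t)^2}\,c\,t^{-4}\ge c'\,t^{-3}e^{-\pi\Delta^2t}.
\]

\emph{Loss.} With $\gamma=1-\eta$, put $\eta_0=1-\gamma^2$, $\eta_1=1/(1+\gamma)$ and $N_1=(1+\gamma)N$. Formula \eqref{eq_loss} gives
\[
\cN_{\eta,N}=\cN_{\eta_1,N_1}\,\cN_{\eta_0,0}.
\]
The beam splitter $B$ with transmissivity $\eta_0$ satisfies $(I\otimes\langle g_0|)B(I\otimes|g_0\rangle)=\eta_0^{\nn/2}$. By \eqref{eq_beam} it follows that
\[
\big(I\otimes\langle W(-\gamma w)g_0|\big)B\big(I\otimes|g_0\rangle\big)=W(\sqrt{\eta_0}\,w)\,\eta_0^{\nn/2}\,W(w)^* .
\]
The projections onto $W(-\gamma w)g_0$ resolve the identity with respect to the measure $\gamma^2dw$. Taking the partial trace with this resolution, we find
\[
\cN_{\eta_0,0}=\cM_{K,\sqrt{\eta_0}},\qquad K=\gamma\,\eta_0^{\nn/2},\qquad E_K=\frac{1+\eta_0}{1-\eta_0}\le\frac2{\gamma^2}.
\]
The parameters of $\cN_{\eta_1,N_1}$ in Lemma~\ref{lem_strength} are $\tau_1=1/\gamma=\tau+1\le Ct$ and $t_1\le t+1$, because $N\le N_1\le2N$. So this channel leaks every $z$ with $|z|\le\Delta$ with strength at least $c\,t^{-1/2}e^{-\pi\Delta^2t}$. Proposition~\ref{prop_converse} with the constant family $\cN_z=\cN_{\eta_1,N_1}$ gives
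\[
\pi\Delta^2\,\eps(\cN_{\eta,N})\ge c\,\gamma^4\,t^{-1/2}e^{-\pi\Delta^2t}\ge c'\,t^{-9/2}e^{-\pi\Delta^2t}
\]
for every code.
\end{proof}

\section{A Result for Other Lattices}\label{sec_other}

We close by showing that the theta function of Proposition~\ref{prop_theta} gives the true exponent for every lattice, at every temperature.

\begin{proposition}
Let $L$ have volume $1/d$ and minimal distance $\ell$, and fix $N\ge0$. Then
\[
\lim_{\eta\to1}\frac{-\log\eps_L(\cN_{\eta,N})}{t}=\pi\ell^2 .
\]
In particular, $L$ reaches the optimal exponent only if it is a rotation of $L_h$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop_theta} gives $\eps_L\le\theta_L(t)-1=O(e^{-\pi\ell^2t})$. A shortest nonzero vector $\lambda\in L$ does not lie in $dL$, so $U(\lambda)$ is traceless. By \eqref{eq_gkp} we have $\A_{\psi_m}(\lambda)\to U(\lambda)/d$, and hence $D_{\psi_m}(\lambda)\to1/d$. Lemmas~\ref{lem_leak} and~\ref{lem_strength} now give $\eps_L\ge c\,t^{-1/2}e^{-\pi\ell^2t}$ for $t\ge1$. Finally, it is classical that $\ell\le\Delta$, with equality only for hexagonal lattices.
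\end{proof}

For a qubit, the square code therefore has the exponent $\pi/2$ and the hexagonal code has the exponent $\pi/\sqrt3$. By Theorem~\ref{thm_main}, no encoding of a qubit in one oscillator exceeds the latter.

\end{document}
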